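\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\title{\textbf{SHAPES OF THE ROTATION CURVE IN KERR-(ANTI-)de SITTER SPACE-TIME}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} The velocity of equatorial circular geodesics, measured in the locally non-rotating frame, is analysed for all non-degenerate rotating Kerr-(anti-)de Sitter black holes. For $\Lambda\ge0$ the prograde rotation curve is proved to be either decreasing or to have exactly one minimum and one maximum. The second shape, known as the Aschenbach effect, occurs if and only if $\Lambda M^2<\lambda_*\simeq0.13625$ and the spin exceeds a unique critical value. The number $\lambda_*$ is given exactly through the root of a cubic. There the critical spin meets the extremal spin with contact of fourth order. For $\Lambda<0$ the prograde curve has exactly one or three extrema, and the retrograde curve has exactly one. Consequences for fits to galactic rotation curves are derived.

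\medskip
\noindent\textbf{Keywords:} Geodesic Motion, Kerr-de Sitter Space-Time, Rotational Velocity, Aschenbach Effect, Cosmological Constant, Kerr Parameter

\section{Introduction}

A cosmological constant $\Lambda$ is the simplest explanation of the accelerated expansion of the universe. It also changes the motion around an isolated mass. If $\Lambda>0$, circular orbits end at the static radius $r_s=(3M/\Lambda)^{1/3}$. If $\Lambda<0$, their speed tends to that of light at large distance.

For a black hole of mass $M$ and Kerr parameter $a$, these orbits were studied by Stuchl\'ik \& Slan\'y (2004). Poudel \& Khanal (2013) obtained their velocity $V(r)$ in the locally non-rotating frame of Bardeen et al.\ (1972) and fitted it to galaxies. From plots they concluded that $V$ falls with distance for $\Lambda\ge0$ and rises for $\Lambda<0$. Close to the hole the behaviour is richer. Aschenbach (2004) found that for $\Lambda=0$ and $a>0.9953M$ the curve has a minimum followed by a maximum, which we call a \emph{hump}. M\"uller \& Aschenbach (2007) found the hump for $\Lambda\neq0$. Slan\'y \& Stuchl\'ik (2008) corrected their velocity formula, fitted the critical spin numerically for $|\Lambda|M^2\le0.003$, and pointed out an outer minimum for $\Lambda<0$. They left the full parameter range open. Vahedi et al.\ (2021) expanded the critical spin to second order in $\Lambda$. For a different family of black holes, Stuchl\'ik et al.\ (2011) found that a large tidal charge removes the hump.

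We know of no earlier proof of the number of extrema of $V$, even for $\Lambda=0$, nor of a determination of the values of $\Lambda>0$ that allow a hump. Both are given here, without any expansion in $a$ or $\Lambda$. The method is to regard the squared redshift factor of the orbit as a function of the squared lapse. The slope of $V$ is then a Legendre transform, whose monotonicity is governed by a function that stays regular in the extremal limit.

\section{Circular Geodesics in the Equatorial Plane}

We take $M>0$, $a>0$ and $\Lambda a^2>-3$. Absorbing the constant $1+\Lambda a^2/3$ into $t$ and $\phi$, the equatorial metric is
\[
ds^2=-\frac{\Delta}{r^2}(dt-a\,d\phi)^2+\frac{(a\,dt-(r^2+a^2)d\phi)^2}{r^2}+\frac{r^2}{\Delta}dr^2,
\]
where $\Delta=(r^2+a^2)(1-\Lambda r^2/3)-2Mr$. Unless stated otherwise, the event horizon $r_+$ is a simple root of $\Delta$, with $d\Delta/dr>0$. We work on the interval $I=(r_+,\min(r_c,r_s))$, where $r_c$ is the cosmological horizon. For $\Lambda\le0$, $I=(r_+,\infty)$.

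\subsection{Rotational velocity}

With $T=t-a\phi$, the Killing part of the metric is $-(\Delta-a^2)r^{-2}dT^2-2a\,dT\,d\phi+r^2d\phi^2$. The radial Lagrange equation at constant $r$ then gives $(d\phi/dT)^2=M/r^3-\Lambda/3$. We measure lengths in units of $a$ and put
\[
x=r^2,\quad X=1+x,\quad \zeta=\frac{2x}{X},\quad n=\frac{M}{r^3},\quad \beta=\frac\Lambda3,
\]
\[
p=\pm\sqrt{n-\beta},\qquad j=\beta+\zeta n,\qquad u=xp .
\]
We call the family $p>0$ prograde and the family $p<0$ retrograde. We have
\[
\Delta=X(1-xj),\qquad R^2:=g_{\phi\phi}=X(1+j)=(1+\beta)X+2M/r .
\]
The squared lapse is $A=\Delta/R^2$. The angular velocities of the orbit and of the frame are $\Omega=p/(1+p)$ and $\omega=j/(1+j)$. Hence the known velocity formula takes the form
\begin{equation}\label{V}
V=\frac{R(\Omega-\omega)}{\sqrt A}=\frac{X(p-j)}{(1+p)\sqrt\Delta}.
\end{equation}
We write $V_\pm$ for the two families. The squared redshift factor $(d\tau/dt)^2$ is
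\begin{equation}\label{B}
B=A(1-V^2)=\frac{N}{(1+p)^2},\qquad N=1-\beta+2p-3xn=\frac{\Gamma\Delta}{x},
\end{equation}
where $\Gamma=1-(u-1)^2/\Delta\le1$. An orbit in $I$ is timelike exactly when $\Gamma>0$.

The following abbreviations are used throughout:
\[
Q=\frac n{p^2},\quad c=\frac32Q,\quad \delta=3-2c,\quad \kappa=\frac jp,\quad P=\frac1{1+p},\quad K=\frac1{1+\kappa},
\]
\[
\sigma=p+\kappa=Qp(1+\zeta),\qquad s=\frac{\sigma}{1+j},\qquad h=1+s=\frac{(1+p)(1+\kappa)}{1+j}.
\]
Note that $\delta$ has the sign of $-\Lambda$. A prime denotes $r\,d/dr$. Then
\begin{equation}\label{flow}
p'=-cp,\quad c'=-c\delta,\quad \zeta'=\zeta(2-\zeta),\quad j'=-\zeta p\sigma,\quad u'=(2-c)u,
\end{equation}
\begin{equation}\label{u}
u^2=Mr-\beta r^4=1+\tfrac12\Delta'-\Delta .
\end{equation}

Let $J$ be the part of $I$ on which the prograde family has $u>1$. By (\ref{u}), $u(r_+)>1$. For $\Lambda\le0$, $u$ increases and $J=I$. For $\Lambda>0$, $u^2$ is concave in $r$ and is below $1$ at $r_c$ and $r_s$. So $J=(r_+,r_1)$, with $u(r_1)=1$ and $c(r_1)>2$. From $xp>1>xj$ and $j>\beta>-1$ we obtain, in $J$,
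\begin{equation}\label{J}
2P<\zeta<2,\qquad \zeta(1+j)<2,\qquad -1<\kappa<1 .
\end{equation}
(For $\Lambda<0$, the last lower bound follows from $p>\sqrt{-\beta}>-j$.) Since $2-h=(1-p)(1-\kappa)/(1+j)$, we have $1<h<2$ in $J$ wherever $p<1$.

For $\Lambda\ge0$, $|p|<1$ on all of $I$. Indeed, at $r_+$ we have $1/x=j\ge\zeta p^2$, so $1\le u^2\le X/2$. This gives $x\ge1$ and $p^2\le X/(2x^2)\le1$, and $|p|$ decreases outwards.

\subsection{Slope of the rotation curve}

Differentiating $A=(1-xj)/(1+j)$ and (\ref{B}) with (\ref{flow}) gives
\[
A'=\frac{2x(p-j)(p+j)}{(1+j)^2},\qquad B'=2cpX(p-j)P^3 .
\]
The factor $p-j$, which vanishes at an extremal horizon, cancels in the ratio
\begin{equation}\label{S}
S=\frac{B'}{A'}=\frac{2c(1+j)^2P^3K}{\zeta}.
\end{equation}
Define the Legendre transform $Y$ and the function $\Psi$ by
\begin{equation}\label{Y}
Y=B-AS=\frac{\Delta P^2}{xh}\,\Psi,\qquad \Psi=\Gamma h-c .
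\end{equation}
From $V^2=1-B/A$ we get $2VV'=YA'/A^2$, that is,
\begin{equation}\label{Vp}
V'=\frac{X(1+j)pP^2}{\sqrt\Delta}\,\Psi .
\end{equation}
Moreover,
\begin{equation}\label{Yp}
Y'=AS\,G,\qquad G:=-S'/S .
\end{equation}
On the prograde family $S>0$, and $V'$, $\Psi$ and $Y$ have the same sign. At the event horizon $A=0$ and $p-j=(u-1)/x$, so
\begin{equation}\label{Yh}
Y(r_+)=-X^2(p-j)^2P^2/R^2<0 .
\end{equation}
It therefore suffices to know the sign of $G$. Put
\[
e=\zeta(1-p),\qquad g=cpP,\qquad \mu=K(e-c),\qquad \rho=\frac{\zeta(1-p^2)}{1+j}=eKh .
\]
By (\ref{flow}), $\rho=\zeta+j'/(1+j)=(\ln R^2)'$ and $K'=K(\zeta-c-\mu)$. Inserting these in (\ref{S}),
\begin{equation}\label{G}
G=5-c-3g-2\rho+\mu=5-c(1+3pP+K)-eK(1+2s).
\end{equation}

\subsection{Derivatives of $G$}

Let $m=2M/(rR^2)=\frac23cp^2\zeta/(1+j)$. In $J$ we have $6m>8cp^2P^2$, by (\ref{J}). Direct differentiation gives
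\[
\rho'=\rho(2-\rho)+3m,\qquad m'=-m(1+\rho),\qquad c''=c\delta(3-4c),
\]
\[
g'=-g(\delta+cP),\qquad g''=g\big[\delta^2+c\delta(3P-2)+c^2P^2(1-p)\big].
\]
To differentiate $\mu=Ky_1$, where $y_1=e-c$, put $y_{i+1}=y_i'+(\zeta-c)y_i$. With $e'=e(2-\zeta-c)+\zeta c$ we find
\[
y_2=c(3-c)-2(c-1)e,\qquad y_3=-c\delta^2-c^2(3-c)+\zeta c(5-3c)+(4-2c)e,
\]
\[
v:=\mu'=Ky_2-\mu^2,\qquad v'=Ky_3-3\mu v-\mu^3 .
\]
Using $1+\kappa=1+\zeta-e-\delta p(1+\zeta)/3$, one checks the two relations
\[
y_2+y_1-\tfrac34=\delta(e+\gamma),\qquad y_3+2y_2+\tfrac14y_1-\tfrac34(1+\kappa)=\delta Z_0,
\]
where $\gamma=(2c-1)/4$ and
\[
Z_0=3e+\tfrac14\big[\zeta(6c-1)+(6c+1)(c-1)+p(1+\zeta)\big].
\]
With $Z=Z_0-(1+\mu)(e+\gamma)$, they give
\begin{align}
v&=\tfrac34-\mu-\mu^2-\tfrac34K\kappa+K\delta(e+\gamma),\label{v}\\
v'&=-(1+2\mu)v+\tfrac34(1+\mu)K\kappa+K\delta Z .\label{vp}
\end{align}

\textbf{i) First derivative.} We have
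\[
G'=c\delta+3g(\delta+cP)-2\rho(2-\rho)-6m+v .
\]
Consider a point of $J$ with $\frac12\le p<1$ and $c\ge1$. There
\[
2(1-p)P<\rho=\frac{\zeta(1-p^2)}{1-p^2+Qp^2(1+\zeta)}\le\frac{2(1-p^2)}{1+p^2}\le\frac65 .
\]
Since $2(1-p)P\le\frac23$, it follows that $2\rho(2-\rho)>16p(1-p)P^2$. We also use $6m>8cp^2P^2$, $\frac34-\mu-\mu^2\le1$, and
\[
3c^2-8cp=\tfrac{27}4-12p-\tfrac12\delta\big(3c+\tfrac92-8p\big).
\]
The result is
\begin{equation}\label{Gp}
G'<\delta C+1-\tfrac34K\kappa-pP^2\big(\tfrac{37}4-4p\big),
\end{equation}
where
\[
C=c(1+3pP)+K(e+\gamma)-\tfrac12pP^2\big(3c+\tfrac92-8p\big).
\]
For each constant $b>0$ the function $p(\frac{37}4-4p)-b(1+p)^2$ is concave. Checking end points, $pP^2(\frac{37}4-4p)$ is at least $\frac{21}{16}$ on $[\frac12,1]$ and at least $\frac{75}{49}$ on $[\frac12,\frac34]$.

\textbf{ii) Second derivative.} Let $k=2\rho-2$. Then
\[
\rho''+k\rho'=-3m(1+\rho),\qquad k-1-2\mu=K(2es-3\kappa-\delta).
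\]
Collecting the formulas above,
\begin{equation}\label{Gpp}
G''+kG'=T_1+T_2+\delta T_3,
\end{equation}
where
\begin{align*}
T_1&=6m(1+\rho)+3c^2pP^2\big[k-c(1-p)P\big],\\
T_2&=K(2es-3\kappa)v+\tfrac34(1+\mu)K\kappa,\\
T_3&=c\big[4c-3+k+3pP\{k-\delta-c(3P-2)\}\big]+K(Z-v).
\end{align*}

\subsection{The sign of $G$}

All four lemmas concern points of $J$.

\begin{lemma}\label{L1}
Let $\Lambda\ge0$. Then $G<0$ where $p\le\frac12$, and $G'<-\frac5{16}$ where $p\ge\frac12$.
\end{lemma}

\begin{proof}
Here $c\ge\frac32$ and $\kappa>0$. If $p\ge\frac12$, then $pP^2\le\frac14$ gives $C>c-(3c+\frac12)/8>0$. Since $\delta\le0$, the bound follows from (\ref{Gp}).

If $p\le\frac12$, regard $F=5-G=c(1+3pP)+2\rho+K(c-e)$ as a function of $(p,\zeta,c)$, with $\sigma=\frac23cp(1+\zeta)<2cp$. The last term of $F$ increases with $c$, and $\rho<2$. Thus
\[
\partial_cF>1+3pP-\frac{2\rho p\sigma}{c(1+j)}>1+3pP-8p^2\ge0 .
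\]
At $c=\frac32$ we have $\kappa=p\zeta$ and
\[
\partial_\zeta F=\frac{2(1-p^2)}{(1+p^2\zeta)^2}-\frac{1+p/2}{(1+p\zeta)^2}>0 .
\]
So $F$ exceeds its value at $c=\frac32$, $\zeta=2P$, which is
\[
5+\frac{p(1-2p)(11+22p-p^2)}{2(1+p)(1+3p)(1+p+2p^2)}\ge5 .\qedhere
\]
\end{proof}

\begin{lemma}\label{L2}
Let $\Lambda<0$. Then $G>0$ if $c\le1$, or if $p\ge\frac34$, or if $p\ge\frac12$ and $c\le\frac75$.
\end{lemma}

\begin{proof}
Here $c<\frac32$. We treat three regions.

(a) Let $p\ge1$. Then $s\ge1$, so
\[
G\ge5-c\big[\tfrac52+\tfrac32(p-1)P\big]+K\big[3\zeta(p-1)-c\big].
\]
Now $p(1+\zeta)>p(p+3)P\ge p+1$, and $p+1$ is at least $2$ and at least $2/\zeta$. Hence
\[
c=\frac{3[(1+\kappa)+(p-1)]}{2p(1+\zeta)}<\tfrac34(1+\kappa)+\tfrac34\zeta(p-1).
\]
This gives $G>\frac12+\frac94(p-1)(\zeta K-P)\ge\frac12$.

(b) Let $p<1$ and $c\le1$. Put $w=\sigma/(1-p)<2p/(1-p)$ and $W=(1-p)K(1+2s)$. Then
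\[
W-1=\frac{w(1-p-pw)}{(1+w)(1+p+pw)} .
\]
We have $1-p-pw\le(1-p)(1-w^2/2)$ and $w(1-w^2/2)<(1+w)/2$. So $W-1<\frac12(1-p)P$, and $eK(1+2s)=\zeta W<\zeta+(1-p)P$. Next, $\zeta>1$ and
\[
\frac1{cK}=\frac{1-p}c+\frac23p(1+\zeta)\ge1+p-\frac23p(2-\zeta)\ge1,
\]
whence $cK-P\le2-\zeta$. By (\ref{G}),
\[
G>5-(1+3pP)-(2+P)-(1-p)P=0 .
\]

(c) Let $\frac12\le p<1$ and $c\ge1$. Put $z=Q\zeta/(1+j)$. Then $j=p^2[Q-1+z(1+j)]>0$ and $p^2\ge\frac14$, so $(1+j)(4-z)\ge3+Q\ge4\sqrt Q$. By (\ref{J}), $z(1+j)^2<2Q$. Hence $8z<(4-z)^2$ with $z<4$, which gives $z<8-4\sqrt3<1.072$. Therefore $\frac32\rho<2.412(1-p^2)/c$.

Also $\mu=\rho/h-cK>\rho/2-cK$, and $1/(cK)>\frac23(1+p\zeta)>\frac23(1+2pP)$. Thus $G>5-f$, where
\[
f(p,c)=c(1+3pP)+\frac{2.412(1-p^2)}c+\frac{3(1+p)}{2(1+3p)} .
\]
This function is convex in $c$. Its derivative $\partial_pf=3cP^2-4.824p/c-3/(1+3p)^2$ is below $1.87-1.72-0.18<0$ for $c\le\frac75$. It is below $1.47-2.41<0$ for $p\ge\frac34$. It remains to note that
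\[
f(\tfrac12,1)<4.71,\quad f(\tfrac12,\tfrac75)<4.993,\quad f(\tfrac34,1)<4.15,\quad f(\tfrac34,\tfrac32)<4.94 .\qedhere
\]
\end{proof}

\begin{lemma}\label{L3}
Let $\Lambda<0$. If $p\ge\frac12$ and $G\le0$, then $G'<0$.
\end{lemma}

\begin{proof}
By Lemma \ref{L2}, $p<\frac34$ and $c>\frac75$, so $0<\delta<\frac15$. Then $\kappa=p(Q-1)+Qp\zeta>-\frac1{20}+\frac{28}{45}$, which gives $K<0.64$ and $K\kappa>0.36$. Using $e<2(1-p)$, $\gamma<\frac12$ and $pP^2\ge\frac29$,
\[
C<\tfrac32(1+3pP)+0.64\big(\tfrac52-2p\big)-0.3 .
\]
The right side increases on $[\frac12,\frac34]$ and is below $3.8$ at $p=\frac34$. By (\ref{Gp}), $G'<0.76+0.73-\frac{75}{49}<0$.
\end{proof}

\begin{lemma}\label{L4}
Let $\Lambda<0$. If $p\le\frac12$ and $c\ge1$, then $G''+kG'>0$.
\end{lemma}

\begin{proof}
In this region $0<\delta\le1$, $\frac23<e<2$, $0<\kappa\le p\zeta$ and $\frac12<K<1$. Also $0<1+\mu\le\max(1,e)$. We have
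\[
y_2-y_1^2=c\delta+e(2-e)>0,\qquad y_2\le2-(c-1)(c-\tfrac23)\le2 .
\]
Hence $0\le v\le2K$. Further,
\[
\rho\ge\frac{\zeta(1-p^2)}{1+p^2\zeta}>\frac{2(1-p)}{1+2p^2P}\ge\rho_0:=\frac{6(1-p)}{3+2p}\ge\frac34,
\]
so $k>-\frac12$. We now bound the three terms of (\ref{Gpp}).

\emph{The term $T_3$.} The function $3e-\max(1,e)(e+\gamma)$ is concave in $e$, and it is at least $\frac43-\gamma$ at $e=\frac23$ and at $e=2$. Thus
\[
Z\ge\tfrac43-\gamma+\tfrac14\big[\zeta(6c-1)+p(1+\zeta)\big].
\]
This bound increases with $c$ and $\zeta$. At $c=1$, $\zeta=2P$ it equals $\frac{13}{12}+\frac14(2+8P+p)\ge\frac{73}{24}>3$. So $K(Z-v)\ge K(3-2K)\ge1$.

With $\nu=3pP\in(0,1]$, the square bracket in $T_3$ is
\[
4c-3+k(1+\nu)-\nu\delta-c\nu(1-\nu).
\]
At $k=-\frac12$, $c=1$ it equals $\frac12-\frac52\nu+\nu^2\ge-1$. It increases with $k$, and its slope in $c$ is at least $4$. Hence $T_3\ge c(4c-5)+1=(4c-1)(c-1)\ge0$.

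\emph{The term $T_2$.} We have $s\ge\kappa$ and $3-2e<(7p-1)P\le\frac{10}3p$. Therefore
\[
T_2\ge-\tfrac{20}3\,p\,\kappa K^2\ge-\tfrac53p .
\]

\emph{The term $T_1$.} We use $6m>8cp^2P^2$, together with $(1-p)P\le1-\frac43p$ and $(1+p)^2\le1+\frac52p$. These give $T_1-\frac53p>pP^2\Theta(c)$, where
\[
\Theta(c)=8cp(1+\rho_0)+3c^2\big[2\rho_0-2-c(1-\tfrac43p)\big]-\tfrac53\big(1+\tfrac52p\big).
\]
Since $2\rho_0-2\le2-4p$, $\Theta$ is concave for $c\ge1$. At the end points,
\[
\Theta(1)=\frac{24+85p-194p^2}{6(3+2p)}>0,\qquad \Theta(\tfrac32)=\frac{(1-2p)(123+352p)}{24(3+2p)}\ge0 .
\]
So $T_1+T_2>0$, and the lemma follows.
\end{proof}

\section{Analysis of the Rotation Curves}

\subsection{Shapes for $\Lambda\ge0$}

\begin{theorem}\label{T1}
Let $\Lambda\ge0$.
\begin{enumerate}
\item[1)] Either $V_+$ is strictly decreasing on $I$, or it has exactly two critical points, a minimum followed by a maximum. Both lie on timelike orbits.
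\item[2)] $G$ has at most one zero $r_G$ in $J$. The hump occurs exactly when $r_G$ exists and $Y(r_G)>0$.
\item[3)] The speed $|V_-|$ of the timelike retrograde orbits is strictly decreasing.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that $\Psi<0$ on $I\setminus J$, which is non-empty only for $\Lambda>0$. Since $\Gamma\le1$, it is enough to prove $h<c$. At $r_1$ we have $\kappa=xj<1$, so $h<2<c$. Beyond $r_1$, $c$ increases, and
\[
(\ln h)'=c(P-K)-eKs<c(P-K),\qquad (\ln c)'=c\,(2-3/c).
\]
If $c\ge3$, then $P-K<1\le2-3/c$. If $2\le c\le3$, then $\kappa<5p$, so
\[
P-K<\frac{4p}{(1+p)(1+5p)}<\frac12\le2-\frac3c .
\]
Thus $h/c$ decreases, and $\Psi<0$ for $r\ge r_1$. For $\Lambda=0$ we have instead $Y\to-\frac12$ as $r\to\infty$. With (\ref{Yh}), $Y$ is negative at both ends of $J$ in either case.

Since $p$ decreases outwards, Lemma \ref{L1} shows that $G$ is either negative on all of $J$ or changes sign once, from positive to negative. By (\ref{Yp}), $Y$ is either decreasing or has a single maximum, at $r_G$. This proves 1) and 2), because $\Psi\ge0$ implies $\Gamma>0$.

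On the retrograde family $V<0$, and $\sigma<0$ gives $h<1$. So $\Psi<0$ whenever $0<\Gamma\le1$, and (\ref{Vp}) gives $V'>0$.
\end{proof}

\subsection{The critical spin}

Fix $M$ and $\lambda=\Lambda M^2\ge0$, and restore $a$. The condition $\Delta>0$ reads
\[
a^2>H(r):=\frac{2Mr}{1-\Lambda r^2/3}-r^2,\qquad 1-\Lambda r^2/3>0 .
\]
As $d^3H/dr^3\ge0$, the function $H$ has at most one local maximum, followed by at most one local minimum. So the black holes fill an interval $a_{\min}<a<a_{\rm ext}$. At $a_{\rm ext}$ the event horizon merges with the inner horizon, at a radius $r_H$. Either $a_{\min}=0$, or the event horizon merges with the cosmological one at $a_{\min}$.

At a double root of $\Delta$, (\ref{flow}) and (\ref{u}) give $u=1$ and $\Delta''=4(2-c)$. Thus $c<2$ at $r_H$, whereas $c>2$ at a merger with $r_c$. With $x=r_H^2/a_{\rm ext}^2$ we have $p=j=1/x$ at $r_H$, and therefore
\begin{equation}\label{ext}
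c=\frac{3(1+x)^2}{2(1+3x)},\quad \frac{a_{\rm ext}}M=\frac{\sqrt x\,(1+3x)}{(1+x)^2},\quad \lambda=\frac{3(x-1)(1+x)^4}{x^2(1+3x)^3}.
\end{equation}
Here $1\le x<1+2/\sqrt3$. On this range $\lambda$ increases strictly from $0$ to about $0.1777$, since
\[
\frac{d\ln\lambda}{dx}=\frac{2(1+6x-3x^2)}{x(x^2-1)(1+3x)} .
\]
Substitution in (\ref{G}) gives
\begin{equation}\label{GH}
G(r_H)=\frac{5+41x-21x^2-9x^3}{4(1+x)(1+3x)} .
\end{equation}
Let $x_*\simeq1.34898$ be the unique positive root of
\[
9x^3+21x^2-41x-5=0 ,
\]
and let $\lambda_*$ be the corresponding value in (\ref{ext}). Then $\lambda_*\simeq0.13625$, and $a_{\rm ext}\simeq1.0624M$ there.

\begin{theorem}\label{T2}
\begin{enumerate}
\item[1)] If $\lambda\ge\lambda_*$, then $V_+$ is strictly decreasing for every black hole, however close to extremal.
\item[2)] If $0\le\lambda<\lambda_*$, there is $a_c\in(a_{\min},a_{\rm ext})$ such that the hump occurs exactly for $a_c<a<a_{\rm ext}$. It is the unique spin for which the algebraic equations $\Psi=G=0$ have a solution in $J$. The radial interval on which $V_+$ rises expands strictly with $a$.
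\item[3)] As $\lambda\uparrow\lambda_*$, the ratio $(a_{\rm ext}-a_c)/[M(\lambda_*-\lambda)^4]$ has a finite positive limit.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Monotonicity in $a$.} Suppose that $\Psi\ge0$ at some $r$ and $a$. Then $r\in J$, $\Gamma>0$ and $c<2$. Increase $a$ up to $a_{\rm ext}$, keeping $r$, $M$ and $\Lambda$ fixed. The value of $c$ does not change, and $\Delta$ increases, so $r$ stays in $I$. Since $c<2$, $u$ increases between the horizon and $r$, so $r$ also stays in $J$. The quantity
\[
\Gamma=1-\big(\sqrt{Mr-\Lambda r^4/3}-a\big)^2/\Delta
\]
then increases. Moreover,
\[
a\,\partial_ap=p>0,\qquad a\,\partial_a\kappa=p\,[Q-1+Q\zeta(\zeta-1)]>0 .
\]
Hence $h=1+(p+\kappa)/(1+p\kappa)$ increases, and $\Psi$ increases strictly.

\emph{The extremal hole.} At $a=a_{\rm ext}$, the inequalities (\ref{J}), Lemma \ref{L1} and the bound $\Psi<0$ on $I\setminus J$ hold unchanged for $r>r_H$. Now $Y(r_H)=0$.

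If $\lambda\ge\lambda_*$, then $G(r_H)\le0$. Lemma \ref{L1} gives $G<0$ on $J$, and so $Y<0$ there. By monotonicity, $\Psi<0$ for all smaller spins. This proves 1).

If $\lambda<\lambda_*$, then $G(r_H)>0$, so $Y>0$ just outside $r_H$. This persists for slightly smaller spins. By monotonicity, the spins with a hump form an open interval $(a_c,a_{\rm ext})$. A hump requires $c(r_+)<2$ and, by Lemma \ref{L1}, $p(r_+)>\frac12$. One of these fails as $a\to a_{\min}$, so $a_c>a_{\min}$.

As $a\downarrow a_c$, the radii $r_G$ stay bounded, because $p(r_G)>\frac12$. A limit point has $G=0$ and $Y\ge0$, so it lies in $J$. There $Y=0$, since $a_c$ has no hump. For $a>a_c$ the only zero of $G$ has $Y>0$. For $a<a_c$, monotonicity gives $\Psi<0$ everywhere. This proves 2).

\emph{Order of contact.} Near the extremal horizon with $\lambda=\lambda_*$, the functions $A,S,Y,G$ are analytic in $(r,a,\lambda)$, and $G'<0$. So $r_G$ continues analytically, and so does $\mathcal Y(a,\lambda)=Y(r_G)$.

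At $a=a_{\rm ext}$ put $\xi=\ln(r/r_H)$. Since $x_*$ is a simple root, $\xi_G=\ln(r_G/r_H)$ vanishes to first order in $\lambda_*-\lambda$. We have $A\sim A_2\xi^2$ and $G\sim G_1(\xi_G-\xi)$, with $A_2,G_1>0$. Then (\ref{Yp}) gives
\[
\mathcal Y(a_{\rm ext},\lambda)=\int_0^{\xi_G}ASG\,d\xi\sim\tfrac1{12}A_2SG_1\,\xi_G^4 .
\]
Next, $Y=A(1-S)-X(p-j)^2P^2/(1+j)$. At the extremal horizon $A=p-j=0$ and $S=c/2<1$. Hence $\partial_a\mathcal Y=(1-S)\,\partial_aA>0$ at the critical point. By the implicit function theorem, $\mathcal Y$ vanishes at a spin with $a_{\rm ext}-a\sim\text{const}\cdot\xi_G^4$, the constant being positive. For this spin $r_+-r_H=O(\xi_G^2)$, so $r_G>r_+$. By 2), this spin is $a_c$.
\end{proof}

At $\lambda=0$, $a_c$ is the value $0.9953M$ found numerically by Aschenbach (2004). Part 3) shows that the window of spins becomes extremely narrow before it closes.

\subsection{Shapes for $\Lambda<0$}

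\begin{theorem}\label{T3}
Let $-3<\Lambda a^2<0$.
\begin{enumerate}
\item[1)] $V_+$ has either exactly one local extremum, a minimum, or exactly three, in the order minimum, maximum, minimum. All lie on timelike orbits.
\item[2)] There are three exactly when $G$ changes sign at two radii $r_\alpha<r_\beta$ and $Y(r_\alpha)>0>Y(r_\beta)$. This occurs for any fixed $a\in(a_c(0),M)$ once $|\Lambda|$ is small enough. It never occurs for $|\Lambda|a^2\ge\frac14$.
\item[3)] The speed $|V_-|$ of the timelike retrograde orbits has exactly one critical point, a minimum.
\end{enumerate}
\end{theorem}

\begin{proof}
On the prograde family both $p$ and $c$ decrease outwards, and $c\to0$. We claim that the set where $G\le0$ is an interval, possibly empty. Otherwise $G$ has a positive local maximum between two points where $G\le0$. By Lemma \ref{L2}, $c>1$ at the outer point, and hence at the maximum. By Lemma \ref{L4}, the maximum must then lie where $p>\frac12$. The last zero of $G$ before it has $p>\frac12$ and $G'\ge0$, contrary to Lemma \ref{L3}.

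The interval is bounded, by Lemma \ref{L2}, and the zeros of the analytic function $G$ are isolated. So $Y$ increases, then decreases, then increases, where the first piece or the first two may be absent. It starts negative, by (\ref{Yh}). It tends to $1$ at infinity, since $B\to1$ and $AS=O(1/r)$. Hence it changes sign once or three times. This proves 1) and the criterion in 2).

For $\Lambda=0$ and $a>a_c(0)$, $Y$ is positive at one radius and negative at a larger one. This persists for small $\Lambda<0$ and forces three sign changes.

On the other hand, consider a point with $G\le0$. By Lemma \ref{L2}, either $p\le\frac12$ and $Q>\frac23$, or $p<\frac34$ and $Q>\frac{14}{15}$. In both cases $|\Lambda|a^2/3=p^2(1-Q)<\frac1{12}$. This completes 2).

On the retrograde family $N$ increases with $r$, from a negative value at $r_+$ to $(1-\sqrt{-\beta})^2>0$. So the timelike orbits fill a half-line. On it $p\ne-1$, because $R^2N=\Delta(1+p)^2-X^2(p-j)^2$. As $p\to-\sqrt{-\beta}>-1$ at infinity, we have $-1<p<0$ throughout. Also $V<0$, and $|V|\to1$ at both ends, so $|V|$ has a minimum.

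At any zero of $\Psi$ we have $0<c\le h<1$. Then $K>0$ and $S>0$. Since $1+j>1-p^2$,
\[
hK=\frac{1+p}{1+j}<\frac1{1-p} .
\]
This gives $cK<1$ and $eK(1+2s)<2(1-p)Kh<2$. Also $c(1+3pP)<1$. By (\ref{G}), $G>1$. So $Y$ crosses each of its zeros upwards, and there is only one.
\end{proof}

The constant $\frac14$ in 2) is not claimed to be the best possible.

\section{Application to Rotation Curves of Galaxies}

Poudel \& Khanal (2013) fitted (\ref{V}) to thirty galaxies, most of them with $\Lambda>0$. The slope formula limits what such a fit can reproduce. By (\ref{V}) and (\ref{Vp}),
\[
\frac{d\ln V_+}{d\ln r}=\frac{\Gamma(1+\kappa)-cP(1+j)}{1-\kappa}.
\]

Let $\Lambda\ge0$, $V_+>0$ and $p\le\frac17$. Then $0<\kappa<1$ and $\kappa<p(2c-1)$. The numerator is below
\[
1-p-c(P-2p)\le-\tfrac12+\tfrac72p\le0 .
\]
Therefore
\begin{equation}\label{kep}
\frac{d\ln V_+}{d\ln r}<-\frac12+\frac72\,\frac{a\sqrt M}{r^{3/2}} .
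\end{equation}
Every Kerr-de Sitter black hole has $a<1.11M$ (Stuchl\'ik \& Slan\'y 2004). For $M\le10^{12}M_\odot$ and $r\ge1$ kpc, the last term in (\ref{kep}) is then below $2\times10^{-6}$. So the speed falls by a factor of at least $1.41$ each time the radius doubles. This is the behaviour expected from Newtonian theory, here with an exact error bound. No choice of the spin or of $\Lambda\ge0$ gives a flat portion at these radii.

Let $\Lambda<0$ and $p\le\frac1{50}$. At a critical point of $V_+$ we have $c\le h<1+2cp/(1-p^2)$. So $c<1.042$, $s<0.042$ and $(1-p)K<1$, and (\ref{G}) gives $G>0$. Every such critical point is therefore a minimum. For neither sign of $\Lambda$ can the weak-field curve rise and then fall.

\section{Conclusion}

The possible shapes of the rotation curve have been determined for all non-degenerate rotating Kerr-(anti-)de Sitter black holes. The prograde curve has no extremum or two for $\Lambda\ge0$, and one or three for $\Lambda<0$. The retrograde speed is monotone for $\Lambda\ge0$ and has one minimum for $\Lambda<0$.

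For $\Lambda\ge0$ the Aschenbach effect occupies a single interval of spins, which ends at the extremal value. The interval closes at $\Lambda M^2=\lambda_*\simeq0.13625$, although black holes exist up to $\Lambda M^2\simeq0.1777$. Its width vanishes as $(\lambda_*-\Lambda M^2)^4$.

For $\Lambda<0$ the two shapes are separated by an exact criterion, and only the single minimum remains when $|\Lambda|a^2\ge\frac14$. The largest $|\Lambda|a^2$ that allows three extrema has not been determined here.

\end{document}
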